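\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\map}{\dashrightarrow}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Explicit rationality in every characteristic]{Explicit rationality of cubic fourfolds of discriminant 38 in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Russo and Staglian\`o showed by computer that a general complex cubic fourfold in the divisor $\cC_{38}$ is mapped birationally to $\PP^4$ by the quintics singular along a surface of degree $10$. We give closed formulas with integer coefficients for the cubic, for this map and for its inverse. The cubic is a factor of an $18\times18$ Pfaffian built from Mukai's model of a K3 surface of genus $20$, and the inverse map is obtained by solving $17$ linear equations. We prove, without a computer, that these formulas yield a divisor of smooth cubic fourfolds with rational general member in every characteristic, including $2$ and $3$.
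\end{abstract}

\maketitle

\section*{Introduction}

A very general complex cubic fourfold is irrational by \cite{KKPY}, and a rational one has an associated K3 surface by \cite{Guere}. The search for rational cubics therefore takes place in the irreducible divisors $\cC_d$ of Hassett \cite{Hassett} with $d$ admissible, $d=14,26,38,42,\dots$. According to \cite{OpenAI}, only finitely many of these divisors have a rational very general member. Rationality was proved for $d=14$ by Fano \cite{Fano}, and for $d=26,38,42$ by Russo and Staglian\`o \cite{RS1,RS3}; see \cite{RS4} for a recent account.

In \cite{RS2}, Russo and Staglian\`o exhibited birational maps to $\PP^4$ for $d=14,26,38$. Let $S_{38}\subset\PP^5$ be the image of $\PP^2$ under the curves of degree $10$ with ten general triple points. It is a smooth surface, and the smooth cubics containing it belong to $\cC_{38}$, see \cite{Nuer}. By \cite[Theorem 4]{RS2}, one has $h^0(\mathcal I^2_{S_{38}}(5))=5$, and these quintics map a general cubic through $S_{38}$ birationally onto $\PP^4$.

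The proof in \cite{RS2} consists of a machine computation on one example over a large prime field, followed by semicontinuity. It gives no formula for the general cubic, for the quintics or for the inverse map. By spreading out, the result holds in all but finitely many characteristics, but the excluded primes are not known. The specialization theorem of \cite{KT} does not recover them, since it requires residue characteristic zero.

Here we give the formulas and show that no prime has to be excluded. We view $\PP^5$ as the space of ternary quadratic forms $c=c(y_1,y_2,y_3)$. Let $m=(m_1,m_2,m_3)$ be a triple of $4\times5$ matrices, let $b=(b_1,b_2,b_3)$ be a triple of alternating $5\times5$ matrices, and put
\begin{equation}\label{block}
a_i=\begin{pmatrix}0&m_i\\-m_i^\T&b_i\end{pmatrix}.
\end{equation}
We shall see that there is a unique cubic form $F_a$ such that
\begin{equation}\label{defF}
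\Pf\Big(\sum_{i=1}^3a_i\otimes\sigma_i\Big)=\delta(\sigma)\cdot F_a\Big(\det\sum_{i=1}^3y_i\sigma_i\Big)
\end{equation}
for all symmetric $2\times2$ matrices $\sigma_1,\sigma_2,\sigma_3$. Here $\delta(\sigma)$ is the determinant of the $3\times3$ matrix with rows $((\sigma_i)_{11},(\sigma_i)_{12},(\sigma_i)_{22})$. The form $F_a$ is linear in $b$, so that
\begin{equation}\label{deftau}
F_a(c)=\langle b,\tau(c)\rangle,\qquad\text{where}\quad \langle b,\tau\rangle=\sum_i\sum_{j<l}(b_i)_{jl}(\tau_i)_{jl},
\end{equation}
for a triple $\tau(c)$ of alternating $5\times5$ matrices of cubic forms depending only on $m$. Let $\Pf_j$ denote $(-1)^j$ times the Pfaffian obtained by deleting the $j$-th row and column. Then there are quintic forms $\varphi_1,\dots,\varphi_5$ such that
\begin{equation}\label{defphi}
\Pf_j\Big(\sum_iy_i\tau_i(c)\Big)=\varphi_j(c)\cdot c(y).
\end{equation}

\begin{mainthm}
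Let $k$ be a field of arbitrary characteristic.
\begin{enumerate}
\item For $(m,b)$ in a non-empty Zariski open subset of $\mathbb A^{90}_k$, the cubic fourfold $X=\{F_a=0\}$ is smooth, and
\[
\varphi=(\varphi_1:\dots:\varphi_5):X\map\PP^4
\]
is birational over the field of definition of $(m,b)$.
\item The inverse map is given by forms of degree $9$, as follows. For a general row vector $\xi$ of length $5$, the linear system
\begin{equation}\label{system}
\xi\tau_1=\xi\tau_2=\xi\tau_3=0,\qquad\sum_im_i\tau_i=0,\qquad\langle b,\tau\rangle=0
\end{equation}
has, up to a scalar, a unique non-zero solution in alternating $5\times5$ matrices. The point $\varphi^{-1}(\xi)$ is the form $c$ defined by $\Pf_j(\sum y_i\tau_i)=\xi_j\,c(y)$.
\item Over $\bar k$, the cubics projectively equivalent to those in {\rm(1)} fill a dense constructible subset of an irreducible hypersurface of $\PP^{55}$. In characteristic zero this hypersurface is the one corresponding to $\cC_{38}$, and $\varphi$ is the map of \cite{RS2}. In characteristic $p$ it is an irreducible component of the reduction of that hypersurface modulo $p$.
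\end{enumerate}
\end{mainthm}

Birationality follows from an explicit rank condition at a single point (Theorem~\ref{criterion}). The reason is that the equation $\sum m_i\tau_i=0$ becomes a linear problem both when $c$ is fixed and when $\xi$ is fixed. The same linear algebra shows a K3 surface in the base locus of the inverse map (Proposition~\ref{K3}); over $\CC$ such a surface was found by computer in \cite{RS3}.

The construction is modelled on the relation between Pfaffian cubics and K3 surfaces of genus $8$ in \cite{BD}. Nets of alternating forms in nine variables are Mukai's data for K3 surfaces of genus $20$, see \cite{Mukai}. Reading $\PP^5$ as the moduli space of the triples $\sigma$ corresponds to Barth's description of plane bundles with $(c_1,c_2)=(0,2)$ by their conics of jumping lines \cite{Barth}. To prove smoothness and to count moduli we degenerate to the secant cubic of the Veronese surface, an idea taken from \cite[Section 4.4]{Hassett}, which needs a separate treatment in characteristic $2$.

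One would like to know that every smooth cubic of discriminant $14$, $26$, $38$ or $42$ is rational in every characteristic. We do not prove this. Our method does not cover $d=26,42$, nor the special members for which the rank condition fails, and we do not decide whether the reduction of $\cC_{38}$ has other components. Over $\CC$ the formulas and the proof are new, but the rationality is not.

\section{Explicit rationality via nets of alternating matrices with an isotropic subspace}\label{method}

\subsection{The cubic attached to a net}
Let $N$ be the space of linear forms in $y_1,y_2,y_3$. The discriminant of $c=\sum_{i\le j}c_{ij}y_iy_j\in S^2N$ is
\[
\Delta(c)=4c_{11}c_{22}c_{33}+c_{12}c_{13}c_{23}-c_{11}c_{23}^2-c_{22}c_{13}^2-c_{33}c_{12}^2.
\]
In every characteristic, $\Delta(c)\neq0$ exactly when the conic is smooth, that is, when $c$ is equivalent over $\bar k$ to $y_1y_2-y_3^2$. For a triple of matrices we write $\sigma(y)=\sum y_i\sigma_i$, and we put $c_\sigma=\det\sigma(y)$. Every smooth conic is of the form $c_\sigma$ over $\bar k$. We have $\Delta(c_\sigma)=\delta(\sigma)^2$, because both sides transform in the same way under $\GL_3$ and agree at
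\begin{equation}\label{standard}
\sigma(y)=\begin{pmatrix}y_1&y_3\\y_3&y_2\end{pmatrix}.
\end{equation}

Let $a=(a_1,a_2,a_3)$ be a \emph{net}, that is, a triple of alternating $9\times9$ matrices, for the moment with indeterminate entries. The left side of \eqref{defF} has degree $9$ in $\sigma$ and is invariant under $\sigma_i\mapsto g\sigma_ig^\T$ for $g\in\SL_2$. By the first fundamental theorem for $\mathrm{SO}_3$ \cite{Weyl}, the ring of such invariants over $\QQ$ is generated by $\delta$ and the six coefficients of $c_\sigma$. As $9$ is odd, \eqref{defF} holds for a unique cubic $F_a$ with coefficients in $\QQ[a]$.

These coefficients lie in $\ZZ[a]$. Otherwise, clearing denominators and reducing modulo a suitable prime would give a non-zero cubic vanishing on all smooth conics. So $F_a$ is defined, and \eqref{defF} holds, over every field. Replacing the $a_i$ by $ga_ig^\T$ with $g\in\GL_9$ multiplies $F_a$ by $\det(g)^2$.

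Mukai \cite{Mukai} proved that, for a general complex net, the four-dimensional subspaces of $\CC^9$ isotropic for $a_1,a_2,a_3$ form a K3 surface of genus $20$. We only use that this set is non-empty. The Grassmannian is proper over $\ZZ$, so the nets with such a subspace form a closed subset of $\mathbb A^{108}_\ZZ$, and this subset contains the generic point. Hence
\begin{equation}\label{allblock}
\text{over an algebraically closed field, every net is equivalent to one of the form \eqref{block}.}
\end{equation}

\subsection{The cubics $\tau$ and the quintics $\varphi$}
Let $a$ be as in \eqref{block}. Points are taken over $\bar k$. We have
\[
\sum a_i\otimes\sigma_i=\begin{pmatrix}0&M_\sigma\\-M_\sigma^\T&B_\sigma\end{pmatrix},
\]
where $B_\sigma=\sum b_i\otimes\sigma_i$, and where the $8\times10$ matrix $M_\sigma$ represents the map $\kappa\mapsto\sum m_i\kappa\sigma_i$ from $5\times2$ matrices to $4\times2$ matrices. Each term of the Pfaffian contains exactly one entry of $B_\sigma$. This gives \eqref{deftau}.

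Assume that $c=c_\sigma$ is smooth. If $M_\sigma$ is not surjective, then the Pfaffian vanishes for all $b$, so $\tau(c)=0$. If $M_\sigma$ is surjective and $\kappa_1,\kappa_2$ is a basis of its kernel, then the Pfaffian equals $B_\sigma(\kappa_1,\kappa_2)$ up to a non-zero factor independent of $b$. Therefore
\begin{equation}\label{tauK}
\tau_i(c)=\lambda\,(\kappa_1\sigma_i\kappa_2^\T-\kappa_2\sigma_i\kappa_1^\T)=\lambda\,KJ_iK^\T,\qquad\lambda\ne0,
\end{equation}
where
\[
K=(\kappa_1\,|\,\kappa_2),\qquad J_i=\begin{pmatrix}0&\sigma_i\\-\sigma_i&0\end{pmatrix}.
\]
Since $\Pf J(y)=-c(y)$, the left side of \eqref{defphi} is $c(y)$ times $\pm\lambda^2$ times a maximal minor of $K$. So its six coefficients, which are sextic forms in $c$, form a vector proportional to $c$. Such a vector is $c$ times a quintic form, and this gives \eqref{defphi}.

We call $c$ \emph{regular} if $\Delta(c)\ne0$ and $\varphi(c)\ne0$. For smooth $c$ this means that $M_\sigma$ is surjective and $K$ has rank $4$. In that case $\varphi(c)$ is an equation of the hyperplane spanned by the columns of $K$.

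For a row vector $\xi\neq0$, let $A_\xi\subset\bar k^5$ be its kernel. We identify $\bigwedge^2A_\xi$ with the alternating $5\times5$ matrices killed by $\xi$, and we set
\[
\Lambda_\xi=\Big\{\tau\in\big({\textstyle\bigwedge^2}A_\xi\big)^{\oplus3}\ :\ \sum m_i\tau_i=0\Big\}.
\]
The four rows of $\sum m_i\tau_i$ lie in $A_\xi$. So $\Lambda_\xi$ is cut out by $16$ linear equations in $18$ unknowns, and \eqref{system} amounts to $17$ equations in $18$ unknowns. For $\tau\in\Lambda_\xi$ we write $\Pf_\xi(\tau)\in S^2N$ for the Pfaffian of $\tau(y)\in N\otimes\bigwedge^2A_\xi$, normalized by $\Pf_j\tau(y)=\xi_j\Pf_\xi(\tau)$.

\begin{lem}\label{key}
\begin{enumerate}
\item If $c$ is regular and $\xi=\varphi(c)$, then $\tau(c)\in\Lambda_\xi$ and $\Pf_\xi(\tau(c))=c$.
\item Let $\tau\in\Lambda_\xi$ and $c=\Pf_\xi(\tau)$. If $\Delta(c)\ne0$ and $\tau(c)\ne0$, then $c$ is regular, $\varphi(c)$ is proportional to $\xi$, and $\tau(c)$ is proportional to $\tau$.
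\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{tauK} and \eqref{defphi}.

For (2), we first show that two triples of bivectors in a four-dimensional space are equivalent under $\GL_4$ if their Pfaffians define the same smooth conic. After a change of the variables $y$, we may assume that the conic is $y_1y_2=y_3^2$. Then $\tau_1$ and $\tau_2$ are decomposable and define complementary planes $P_1$ and $P_2$. The relations $\tau_3\wedge\tau_1=\tau_3\wedge\tau_2=0$ say that $\tau_3\in P_1\otimes P_2$. The coefficient of $y_3^2$ prescribes a non-zero value for the determinant of $\tau_3$ with respect to $\tau_1$ and $\tau_2$. The group $\SL(P_1)$ acts transitively on the tensors with this determinant, which proves the assertion.

Now choose $\sigma$ with $c_\sigma=c$. By the above, $\tau_i=KJ_iK^\T$ for a $5\times4$ matrix $K=(\kappa_1\,|\,\kappa_2)$ with image $A_\xi$. As $K$ has rank $4$, the equation $\sum m_i\tau_i=0$ gives $\sum m_iKJ_i=0$. This means that $\kappa_1,\kappa_2\in\ker M_\sigma$. Since $\tau(c)\ne0$, the map $M_\sigma$ is surjective, so $\kappa_1,\kappa_2$ is a basis of its kernel. We conclude by \eqref{tauK}.
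\end{proof}

We say that $(m,b)$ satisfies $(\ast)$ if the following holds for at least one $\xi$ over $\bar k$.
\begin{itemize}
\item[$(\ast)$] The solutions of \eqref{system} are the multiples of one triple $\tau\neq0$, and the form $c=\Pf_\xi(\tau)$ satisfies $\Delta(c)\neq0$ and $\tau(c)\neq0$.
\end{itemize}
This is an open condition on $(m,b,\xi)$, hence also on $(m,b)$.

\begin{thm}\label{criterion}
Let $(m,b)$ be defined over a field $k$ and satisfy $(\ast)$. Suppose that $X=\{F_a=0\}$ is a geometrically integral hypersurface. Then $\varphi:X\map\PP^4$ is birational over $k$. Its inverse is $\xi\mapsto\Pf_\xi(\tau)$, where $\tau$ solves \eqref{system}, and it is given by forms of degree $9$.
\end{thm}

\begin{proof}
Let $\mathcal A\subset\cO_{\PP^4}^{\oplus5}$ be the bundle with fibres $A_\xi$, so that $\det\mathcal A=\cO(-1)$. The system \eqref{system} is a map of bundles
\[
\big({\textstyle\bigwedge^2}\mathcal A\big)^{\oplus3}\longrightarrow\mathcal A^{\oplus4}\oplus\cO
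\]
of ranks $18$ and $17$ and of degrees $-9$ and $-4$. Its maximal minors give a map $\cO(-5)\to(\bigwedge^2\mathcal A)^{\oplus3}$, which spans the kernel wherever the rank is $17$. Taking the Pfaffian, we get a map $\cO(-10)\to S^2N\otimes\cO(-1)$. This is a vector $\psi$ of six forms of degree $9$, defined over $k$.

Let $\xi$ lie in the dense open set where $(\ast)$ holds, and put $c=\psi(\xi)$. By Lemma~\ref{key}(2), $c$ is regular, $\varphi(c)=\xi$ in $\PP^4$, and $\tau(c)$ is proportional to $\tau$. Hence $F_a(c)=\langle b,\tau(c)\rangle=0$. So $\psi$ is a rational map $\PP^4\map X$ with $\varphi\circ\psi=\mathrm{id}$. Since $X$ is integral of dimension $4$, the two maps are inverse to each other.
\end{proof}

Under $(\ast)$ we have $\dim\Lambda_\xi=2$ for general $\xi$, and Lemma~\ref{key} identifies $\PP^5$ birationally with the family of lines $\PP(\Lambda_\xi)$. Thus the general fibre of $\varphi:\PP^5\map\PP^4$ is the image of a line under the quadratic map $\Pf_\xi$, and each cubic $F_a$ corresponds to a linear form on that line. This is the congruence of conics of \cite{RS1,RS2}. The next result describes the fibres on which the linear form vanishes identically.

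\begin{prop}\label{K3}
The form $\langle b,\cdot\rangle$ vanishes on $\Lambda_\xi$ if and only if $A_\xi$ is the projection to $\bar k^5$ of a four-dimensional subspace of $\bar k^4\oplus\bar k^5$ isotropic for $a$. In particular, the base locus of $\psi$ contains the projection to $\PP^4$ of Mukai's variety of isotropic subspaces.
\end{prop}

\begin{proof}
A four-dimensional subspace projecting onto $A_\xi$ has the form $\{(\rho e,e):e\in A_\xi\}$ for some $4\times5$ matrix $\rho$. The restriction of $a$ to it, viewed as a linear form on $(\bigwedge^2A_\xi)^{\oplus3}$, is
\[
\tau\longmapsto\langle b,\tau\rangle-\tr\Big(\rho^\T\sum m_i\tau_i\Big).
\]
It vanishes for some $\rho$ exactly when $\langle b,\cdot\rangle$ is a combination of the equations of $\Lambda_\xi$. In that case the $17$ equations are dependent, so $\psi(\xi)=0$.
\end{proof}

\section{Smoothness and number of moduli via degeneration to the discriminant cubic}\label{smooth}

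In this section $k$ is algebraically closed. Let $Y_k\subset\mathbb A^{56}_k$ be the closure of the set of cubic forms $F_a\circ g$, where $a$ is any net and $g\in\GL_6$. It is an irreducible cone.

\begin{thm}\label{moduli}
In every characteristic, $F_a$ defines a smooth cubic fourfold for a general net $a$, and $\dim Y_k\ge55$.
\end{thm}

\subsection{The degeneration}
We write nets as matrices $a(x)=\sum x_ia_i$ of linear forms. Let $P_1,P_2,P_3$ be $3\times3$ matrices of linear forms in $x$, and set
\[
L=\begin{pmatrix}0&x_3&-x_2\\-x_3&0&x_1\\x_2&-x_1&0\end{pmatrix},\qquad
a^t=\begin{pmatrix}L&tP_3&tP_2\\-tP_3^\T&L&tP_1\\-tP_2^\T&-tP_1^\T&L\end{pmatrix}.
\]
The ternary cubics $f_\alpha=x^\T P_\alpha(x)\,x$ can be chosen arbitrarily. We also put $\nu(x)=(\sum x_iy_i)^2\in S^2N$.

\begin{lem}\label{expansion}
Over $\ZZ$, with the coefficients of the $P_\alpha$ as indeterminates, we have
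\[
\pm F_{a^t}=\Delta+t^2G+O(t^3),\qquad G=G_1+G_2+G_3,\qquad G_\alpha(\nu(x))=\pm f_\alpha(x)^2.
\]
\end{lem}

\begin{proof}
The invariant $\Pf(\sum L_i\otimes\sigma_i)$ has degree $3$, so it is a multiple of $\delta$. At the point \eqref{standard} its expansion has a single non-zero term, equal to $\pm1$. So it is $\pm\delta$, and $F_{a^0}=\pm\delta^2=\pm\Delta$.

Changing the sign of one of the three blocks of basis vectors preserves $F_{a^t}$ and changes the signs of two of the $P_\alpha$. Therefore there is no term of order $t$, and the term of order $t^2$ is a sum of forms $G_\alpha$, each depending on a single $P_\alpha$.

To compute $G_3$ we may then take $P_1=P_2=0$. The net becomes the direct sum of $L$ and a $6\times6$ block $a'$, so $F_{a^t}(c_\sigma)=\pm\Pf(\sum a'_i\otimes\sigma_i)$ identically in $\sigma$. For $\sigma_i=x_i\cdot\mathrm{id}$ this gives
\[
F_{a^t}(\nu(x))=\pm\Pf(a'(x))^2.
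\]
Finally $\Pf a'(x)=\pm tf_3(x)+O(t^3)$, because the signed principal Pfaffians of $L$ are $x_1,x_2,x_3$. The same argument applies to $G_1$ and $G_2$.
\end{proof}

Let $\mathcal J$ be the space of cubic forms in the ideal of the partial derivatives of $\Delta$. We shall prove the following two statements.
\begin{itemize}
\item[(a)] For suitable $f_\alpha$ and general $t$, the cubic $F_{a^t}$ is smooth.
\item[(b)] We have $\dim\mathcal J=28$, and the classes of the forms $G$ modulo $\mathcal J$ fill a set of dimension at least $27$.
\end{itemize}
They imply Theorem~\ref{moduli}. Indeed, composing $F_{a^t}$ with $1+t^2\eta$, where $\eta\in\mathfrak{gl}_6$, we get curves $\Delta+t^2(G+H)+O(t^3)$ in $Y_k$ for all $H\in\mathcal J$. So the tangent cone to $Y_k$ at $\Delta$ contains all the forms $G+H$. By (b) it has dimension at least $55$, and so does $Y_k$.

If $F_{a^t}$ is singular for general $t$, then there is a formal arc of pairs $(t,c)$, with $t\not\equiv0$ tending to $0$ and $c$ a singular point of $F_{a^t}$. The limit $c_0$ of $c$ is a singular point of $\{\Delta=0\}$. We prove (a) by excluding such an arc.

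\subsection{Characteristic different from $2$}
The partial derivatives of $\Delta$ generate the ideal of the Veronese surface $\nu(\PP^2)$. So $\dim\mathcal J=28$, and the cubics modulo $\mathcal J$ are the plane sextics. By Lemma~\ref{expansion}, the sextics $G\circ\nu$ are the sums of three squares. Equivalently, they are the forms $g_1g_2+g_3^2$ with $g_1,g_2,g_3$ cubics. At a regular sequence, the differential of $(g_1,g_2,g_3)\mapsto g_1g_2+g_3^2$ has as image the part of degree $6$ of the ideal $(g_1,g_2,g_3)$, which has dimension $27$. This proves (b). Over $\CC$ this hypersurface of sextics is studied in \cite{BHORS}.

Fix a smooth cubic $g_1$ and a cubic $g_3$ prime to it. For general $g_2$, the sextic $g_1g_2+g_3^2$ is smooth where $g_1\ne0$, by Bertini's theorem for the embedding given by the forms $g_1g_2$. It meets $\{g_1=0\}$ only in the finitely many points $g_1=g_3=0$, where its differential is $g_2\,dg_1\neq0$. So we may choose the $f_\alpha$ such that $G\circ\nu$ is smooth.

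Suppose that an arc as above exists. Then $c_0$ lies on the Veronese surface, and after a change of the variables $y$ we have $c_0=y_1^2$. Near $c_0$ we use the affine coordinates $r,s$ given by
\[
c=(y_1+r_1y_2+r_2y_3)^2+s_1y_2^2+s_2y_2y_3+s_3y_3^2.
\]
The equation of the cubic becomes $4s_1s_3-s_2^2+t^2G(r,s)+O(t^3)$. Along the arc, the derivatives in $s$ give $s=O(t^2)$. Dividing the equation and its derivatives in $r$ by $t^2$, we find that $G$, $\partial G/\partial r_1$ and $\partial G/\partial r_2$ vanish at $c_0$. This contradicts the smoothness of the sextic $G(r,0)$, and (a) follows.

\subsection{Characteristic $2$}
Write $u_i=c_{ii}$ and $v_i=c_{jl}$, where $\{i,j,l\}=\{1,2,3\}$. Now
\[
\partial\Delta/\partial u_i=v_i^2,\qquad\partial\Delta/\partial v_i=v_jv_l.
\]
So $\Delta$ is singular along the plane $v=0$, and $\mathcal J$ consists of the cubics in $(v_1,v_2,v_3)^2$. Again $\dim\mathcal J=28$.

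We read off $G$ modulo $\mathcal J$ from the integral identity in Lemma~\ref{expansion}. Write
\[
f_\alpha=\sum_ix_iR_i(x_1^2,x_2^2,x_3^2)+w_\alpha x_1x_2x_3,
\]
with linear forms $R_i$ depending on $\alpha$. The map $\nu$ is given by $u_i=x_i^2$ and $v_i=2x_jx_l$, so it sends $(v_1,v_2,v_3)^2$ to multiples of $4$. Comparing coefficients modulo $4$ in $G_\alpha\circ\nu=\pm f_\alpha^2$, we obtain
\[
G_\alpha\equiv\sum_iu_iR_i(u)^2+w_\alpha^2u_1u_2u_3+\sum_iv_i\big(R_j(u)R_l(u)+w_\alpha u_iR_i(u)\big)
\]
modulo $2$ and $(v_1,v_2,v_3)^2$.

In characteristic $2$ we have $\partial_if_\alpha=R_i+w_\alpha x_jx_l$ and $x\cdot\nabla f_\alpha=f_\alpha$. Hence, at the point $u_i=x_i^2$, $v=0$,
\[
\partial G_\alpha/\partial u_i=(\partial_if_\alpha)^2,\qquad
\partial G_\alpha/\partial v_i=\partial_jf_\alpha\,\partial_lf_\alpha+w_\alpha x_if_\alpha.
\]
Summing over $\alpha$ and putting $h=f_1+f_2+f_3$, we get
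\begin{equation}\label{grad}
\partial G/\partial u_i=(\partial_ih)^2,\qquad\partial G/\partial v_i=\partial_jh\,\partial_lh+\Theta_i,
\end{equation}
where
\[
\Theta=\sum_{\alpha<\beta}\nabla f_\alpha\times\nabla f_\beta+\Big(\sum_\alpha w_\alpha f_\alpha\Big)x.
\]

\emph{Proof of} (a). Suppose that an arc as above exists, with limit $u_i=x_i^2$, $v=0$. Along the arc we have
\[
v_i^2=t^2\,\partial G/\partial u_i+O(t^3),\qquad v_jv_l=t^2\,\partial G/\partial v_i+O(t^3).
\]
By \eqref{grad}, the first equations show that $v_i/t$ tends to $\partial_ih(x)$. The second ones then give $\Theta(x)=0$. It remains to choose the $f_\alpha$ so that $\Theta$ has no zero on $\PP^2$.

Fix $f_1,f_2$ such that the cubic curve $C=\{f_1+f_2=0\}$ is smooth, and let $f_3$ vary in the affine space $w_3=1$. At a fixed $x\ne0$, the vector $\gamma=\nabla f_3(x)$ takes all values in $k^3$. With $n=\nabla(f_1+f_2)(x)\neq0$, we have
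\[
\Theta(x)=n\times\gamma+(x\cdot\gamma)\,x+(\text{terms independent of }f_3).
\]
The linear part in $\gamma$ corresponds to the bilinear form $\det(n,\gamma,\gamma')+(x\cdot\gamma)(x\cdot\gamma')$. Its determinant is $(n\cdot x)^2=(f_1+f_2)(x)^2$, so its rank is $3$ off $C$. On a plane complementary to $n$ it has, in a suitable basis, a matrix
\[
\begin{pmatrix}p^2&1+pq\\1+pq&q^2\end{pmatrix},
\]
which has determinant $1$. So its rank is at least $2$ everywhere. Thus $\Theta(x)=0$ imposes three conditions on $f_3$ for $x\notin C$, and at least two for $x\in C$. For general $f_3$ there is no zero.

\emph{Proof of} (b). By \eqref{grad}, the class of $G$ modulo $\mathcal J$ determines $\nabla h$, hence $h=x\cdot\nabla h$ and $\Theta$. Put $g_1=f_1+f_3$ and $g_2=f_2+f_3$. Then
\[
x\times\Theta=\nabla(f_1f_2+f_1f_3+f_2f_3)=\nabla(g_1g_2),
\]
so the class of $G$ also determines $g_1g_2$ modulo squares. The cubics $h,g_1,g_2$ can be chosen independently, and $h$ depends on $10$ parameters. It is therefore enough to show that the products $g_1g_2$ fill a set of dimension at least $17$ in the $18$-dimensional space of sextics modulo squares.

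Take $g_1,g_2$ meeting in nine distinct points. Evaluation at these points identifies the sextics modulo $(g_1,g_2)$ with $k^9$. The values of the cubics span an $8$-dimensional subspace, and so do their squares. Hence the differential of $(g_1,g_2)\mapsto g_1g_2$, taken modulo squares, has a one-dimensional cokernel. Its rank is $17$, which proves (b) and Theorem~\ref{moduli}.\qed

\section{Explicit birational maps to $\PP^4$ for cubics in $\cC_{38}$}\label{C38}

We now relate the formulas to the surface used in \cite{RS1,RS2}. For $\ell=\sum\ell_iy_i\in N$, put $m(\ell)=\sum\ell_im_i$. By the Hilbert--Burch theorem, ten general points of $\PP(N)$ are the locus where a $4\times5$ matrix of linear forms drops rank, see \cite[Chapter 3]{Eisenbud}. So a general $m$ defines a general set $Z$ of ten points.

\begin{thm}\label{surface}
Let $k=\CC$ and let $m$ be general. Then all the entries of $\tau(c)$ vanish on the surface $S_{38}\subset\PP(S^2N)$ associated with $Z$, embedded by a suitable basis of its linear system.
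\end{thm}

\begin{proof}
For general $m$ the following hold.
\begin{itemize}
\item[(i)] For every $0\ne e\in\CC^5$, the map $\ell\mapsto m(\ell)e$ has rank at least $2$.
\item[(ii)] For every $0\ne u\in\CC^4$, the map $\ell\mapsto u^\T m(\ell)$ has rank at least $2$.
\item[(iii)] For every two-dimensional $U\subset\CC^4$, the map $\mu_U:N\otimes U\to(\CC^5)^*$, $\ell\otimes u\mapsto u^\T m(\ell)$, has rank at least $4$.
\end{itemize}
Indeed, failure at a given $e$, $u$ or $U$ has codimension $6$, $8$ or $6$ in the space of triples $m$, while $[e]$, $[u]$ and $U$ depend on $4$, $3$ and $4$ parameters.

The surface
\[
\Sigma=\{([\ell],[e]):m(\ell)e=0\}\subset\PP(N)\times\PP^4
\]
is the blow-up of $\PP(N)$ in $Z$, that is, the Bordiga surface. Let $H$ be the class of a line and $E$ the sum of the exceptional curves. The line bundle $\langle e\rangle$ has class $-4H+E$. By (i), the spaces $m(N)e\simeq(N/\ell)\otimes\langle e\rangle$ form a rank two subbundle of $\cO_\Sigma^{\oplus4}$ with first Chern class $-7H+2E$. Its annihilator $\mathcal U$ has rank two and the same first Chern class.

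By (iii), $\mu_{\mathcal U}$ maps $N\otimes\mathcal U$ onto $e^\perp$. Its kernel $\mathcal K$ has rank two, and
\[
c_1(\mathcal K)=3(-7H+2E)+(4H-E)=-17H+5E.
\]
The inclusion $\mathcal K\to N\otimes\mathcal U$ is locally a $2\times2$ matrix with entries in $N$. Its determinant is a section $s$ of $S^2N\otimes\cO_\Sigma(10H-3E)$.

We claim that the values of $s$ span $S^2N$. Let $\ell,\ell'$ be distinct points of $Z$, and choose non-zero $u,u'$ with $u^\T m(\ell)=u'^\T m(\ell')=0$. By (ii), $U=\langle u,u'\rangle$ has dimension $2$. By (iii), the kernel of $\mu_U$ is $\langle\ell\otimes u,\ell'\otimes u'\rangle$, and its image is $e^\perp$ for some $e\neq0$. Then $m(N)e\subset U^\perp$, so $e$ gives a point of $\Sigma$, at which $\mathcal U=U$ and $s=\ell\ell'$. These products span $S^2N$, which proves the claim. The six components of $s$ are therefore a basis of $H^0(10H-3E)$, and $s$ maps $\Sigma$ onto $S_{38}$.

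Next consider the triples $(m,U,W)$, where $W\subset\ker\mu_U$ has dimension two. They form a vector bundle over the irreducible variety of pairs $(U,W)$ with $W\subset N\otimes U$, and their fibre over a general $m$ is $\Sigma$. For a general pair $(U,W)$ the determinant is a smooth conic. So a general point $c$ of $S_{38}$ is a smooth conic.

At such a point, the four entries of the matrix of $\mathcal K\to N\otimes\mathcal U$ satisfy exactly one linear relation. This relation has rank two, since otherwise the determinant would be reducible. So in suitable bases the matrix is a symmetric matrix $\sigma(y)$. If $u_1,u_2$ is the chosen basis of $\mathcal U$, then $\sum m_i^\T(u_1\,|\,u_2)\sigma_i=0$. Hence $M_\sigma$ is not surjective, and $\tau(c)=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{moduli} and \eqref{allblock}, the pairs $(m,b)$ with $X$ smooth form a non-empty open set. By Proposition~\ref{example} below, so do the pairs satisfying $(\ast)$. Theorem~\ref{criterion} applies on the intersection, and this proves (1) and (2).

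By \eqref{allblock}, the forms $F_a\circ g$ with $(m,b)$ in any non-empty open set are dense in $Y_{\bar k}$. Over $\CC$, Theorem~\ref{surface} shows that the general $X$ is a smooth cubic containing a surface $S_{38}$. So $Y_\CC$ is contained in the cone over the irreducible hypersurface of $\PP^{55}$ corresponding to $\cC_{38}$. As $\dim Y_\CC\ge55$, the two are equal. By \eqref{defphi} and Theorem~\ref{surface}, the $\varphi_j$ lie in $H^0(\mathcal I^2_{S_{38}}(5))$. They are linearly independent because $\varphi$ is dominant. So they form a basis of the five-dimensional space considered in \cite{RS2}.

The hypersurface $Y_\CC$ is defined over $\QQ$. Let $D$ be its equation, with coprime integer coefficients. The identity $D(F_a\circ g)=0$ holds over $\ZZ$. In characteristic $p$, the irreducible variety $Y_{\bar k}$ is therefore contained in the hypersurface defined by $D$ modulo $p$. Since $\dim Y_{\bar k}\ge55$, it is a component. This proves (3).
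\end{proof}

\section{Computations}

It remains to exhibit one pair satisfying $(\ast)$. The following example works in all characteristics and can be checked by hand.

\begin{prop}\label{example}
Over every algebraically closed field $k$ there is a pair $(m,b)$ satisfying $(\ast)$.
\end{prop}

\begin{proof}
Identify $y_1,y_2,y_3$ with $1,z,z^2$, and identify $k^4$ with the space $V$ of polynomials in $z$ of degree at most $3$. Choose distinct non-zero $\alpha,\beta,\gamma\in k$, and define $g\in\GL(V)$ by
\[
g(1)=\alpha z,\qquad g(z)=\beta z^2,\qquad g(z^2)=\gamma z^3,\qquad g(z^3)=1.
\]
For $\ell\in N$ put $D_g(\ell)=g(z\ell)-zg(\ell)$, and define $D_{g^{-1}}$ in the same way. The values are as follows.
\[
\begin{array}{c|ccc}
\ell&1&z&z^2\\\hline
D_g(\ell)&(\beta-\alpha)z^2&(\gamma-\beta)z^3&1-\gamma z^4\\
D_{g^{-1}}(\ell)&\alpha^{-1}-z^4&(\beta^{-1}-\alpha^{-1})z&(\gamma^{-1}-\beta^{-1})z^2
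\end{array}
\]
So $D_g$ is injective, and the six entries span a space of dimension $5$.

Define the first four columns of $m$ by
\[
m(\ell)e_1=\ell,\qquad m(\ell)e_2=z\ell,\qquad m(\ell)e_3=g(\ell),\qquad m(\ell)e_4=g(z\ell),
\]
and take $A_\xi=\langle e_1,\dots,e_4\rangle$. Denote by $\tau_{jl}\in N$ the entries of $\tau(y)$. The four columns of the equation $\sum m_i\tau_i=0$ read
\begin{align*}
\tau_{13}+z\tau_{14}&=-g^{-1}(z\tau_{12}),&\tau_{23}+z\tau_{24}&=g^{-1}(\tau_{12}),\\
\tau_{13}+z\tau_{23}&=g(z\tau_{34}),&\tau_{14}+z\tau_{24}&=-g(\tau_{34}).
\end{align*}
Computing $\tau_{13}+z\tau_{14}+z\tau_{23}+z^2\tau_{24}$ from each of the two lines gives
\[
D_g(\tau_{34})+D_{g^{-1}}(\tau_{12})=0.
\]
So the pair $(\tau_{12},\tau_{34})$ lies in a one-dimensional space. If this pair vanishes, then $\tau_{14}=\tau_{23}=-z\tau_{24}$ and $\tau_{13}=z^2\tau_{24}$, so $\tau_{24}$ is a constant. These solutions are the multiples of
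\[
\tau^\circ(y)=\begin{pmatrix}0&\sigma(y)\\-\sigma(y)&0\end{pmatrix},\qquad\sigma(y)=\begin{pmatrix}y_3&-y_2\\-y_2&y_1\end{pmatrix}.
\]
Thus $\dim\Lambda_\xi\le2$, and equality holds by the count of equations. The form $\Pf_\xi(\tau^\circ)$ is proportional to the smooth conic $c_\sigma=y_1y_3-y_2^2$.

We now choose the fifth column so that $M_\sigma$ is surjective. We have
\[
M_\sigma(e\,|\,e')=\big(m(z^2)e-m(z)e',\ m(1)e'-m(z)e\big)\in V\oplus V.
\]
For $e,e'\in\langle e_1,e_2\rangle$ we obtain the pairs $(z\ell,-\ell)$ with $\ell\in N$. For $e,e'\in\langle e_3,e_4\rangle$ we obtain the pairs $(g(z\ell),-g(\ell))$. As $D_g$ is injective, these two families span a space $I$ of dimension $6$. Both projections of $I$ have dimension at least $3$, so $I$ contains neither $V\oplus0$ nor $0\oplus V$. Hence there are $p,q\in V$ such that $(p,0)$ and $(0,q)$ span $(V\oplus V)/I$. Put
\[
m(z^2)e_5=p,\qquad m(z)e_5=0,\qquad m(1)e_5=q.
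\]
Then $M_\sigma$ is surjective. Its kernel has the basis $(e_1\,|\,e_2)$, $(e_3\,|\,e_4)$, so $\tau(c_\sigma)\neq0$ by \eqref{tauK}.

Finally, choose $b$ such that $\langle b,\cdot\rangle$ vanishes on $\tau^\circ$ but not on all of $\Lambda_\xi$. Then $(\ast)$ holds at $\xi$.
\end{proof}

\end{document}
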